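\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Noncompact Shrinking Solitons of Positive Curvature for Coupled
Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open question whether a complete shrinking Ricci soliton with
positive Ricci curvature is compact. We show that the answer is no for the
Ricci-harmonic flow and for the generalized Ricci flow. For the first there
are examples on $\R^n$, for every $n\geq 3$, with closed target, positive
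sectional curvature and strictly convex potential. There is also an example
with open target whose coupled scalar curvature is unbounded. For the second
flow there is an example on every compact semisimple Lie algebra, and it
models a Type I singularity on a closed manifold. The questions for the
uncoupled Ricci flow are not settled here.
\end{abstract}

\section{Introduction}

Let $(M,g,f)$ be a complete $n$ dimensional Riemannian manifold carrying the
measure $e^{-f}dv_g$. We write $Rc_f=Rc+\nabla^2f$ and
$\triangle_f=\triangle-\nabla_{\nabla f}$. A shrinking Ricci soliton is a
solution of $Rc_f=\lambda g$ with $\lambda>0$. Naber \cite{N} proved that
such a soliton with $Rc\geq0$ and $f$ convex is a finite quotient of the
product of an Einstein manifold and a Euclidean space. If $Rc>0$ it is
therefore compact.

Whether $Rc>0$ alone forces compactness is a well known question. The answer
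is yes in dimension three, by work that began with Perelman \cite{P}. It is
also yes when the sectional curvature is nonnegative, by Munteanu and Wang
\cite{MW}, and in the K\"ahler case, by Xu and Zhang \cite{XZ}. A second open
question is whether the scalar curvature of a shrinking soliton is always
bounded.

We fall short of answering either question for Ricci solitons. What we do is
give counterexamples in two standard larger classes. In both classes
$Rc_f\geq\lambda g$, the inequality used in \cite{N} to bound the measure and
the fundamental group. The first class comes from the flow studied by
M\"uller \cite{M}.

\begin{definition}
Let $\phi:M\to(N,h)$ be a smooth map. We call $(M,g,f,\phi)$ a shrinking
Ricci-harmonic soliton if for some $\lambda>0$
\[
Rc_f-\phi^*h=\lambda g,\qquad \tau(\phi)=d\phi(\nabla f),
\]
where $\tau$ is the tension field. The roles of the Ricci and scalar
curvatures are played by $Sc=Rc-\phi^*h$ and $S=\tr Sc$.
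\end{definition}

\begin{thm}
For every $n\geq3$ there is a complete shrinking Ricci-harmonic soliton on
$\R^n$, with target a smooth Riemannian metric on $S^n$, such that $g$ has
positive sectional curvature, $Sc>0$ and $\nabla^2f>0$.
\end{thm}

\begin{remark}
Thus the rigidity theorem of \cite{N} and the compactness theorem of
\cite{MW} both fail in this class, whether the hypothesis is put on $Rc$ or
on $Sc$. This is so although Perelman's entropy and reduced volume remain
monotone for the flow \cite{M}. Neither $f$ nor $\phi$ is constant in these
examples. Williams \cite{W} asked for solitons with that property.
\end{remark}

The bound on scalar curvature fails as well, if one allows an open target.

\begin{thm}
There is a complete shrinking Ricci-harmonic soliton on $\R^4\times S^2$ with
$\lambda=\frac12$, and a sequence of points $x_k$, such that
$f(x_k)\to\infty$, $|\nabla f|(x_k)\to0$ and $S(x_k)/f(x_k)\to1$.
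\end{thm}

\begin{remark}
We do not claim that the target in Theorem 2 is complete. The examples of
Theorems 1 and 2 satisfy $Rc_f>\lambda g$ and Hamilton's identity
$\triangle_ff+2\lambda f=const$. So a positive answer to either question for
Ricci solitons has to use more than $Rc_f\geq\lambda g$ and this identity.
\end{remark}

The second class comes from the generalized Ricci flow \cite{GS} of a metric
$g$ and a closed three-form $H$:
\[
\partial_tg=-2Rc+\tfrac12H^2,\qquad \partial_tH=-dd^*H,\qquad
H^2_{ij}=H_{ikl}H_j{}^{kl}.
\]
Here there is no target that can be adjusted to fit the example.

\begin{definition}
We call $(M,g,f,H)$ a shrinking generalized Ricci soliton if for some
$\lambda>0$
\[
Rc_f-\tfrac14H^2=\lambda g,\qquad d(d^*H+i_{\nabla f}H)=2\lambda H.
\]
\end{definition}

Let $G$ be a compact connected semisimple Lie group with Lie algebra $\fg$,
and let $\langle\cdot,\cdot\rangle$ be minus the Killing form.

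\begin{thm}
Define a metric $g$, a two-form $b$ and a function $f$ on $\fg$ by
\[
(g+b)_x(X,Y)=\langle(1+\ad_x)^{-1}X,Y\rangle,\qquad
f(x)=\tfrac14|x|^2-\log\det(1+\ad_x).
\]
Then $(\fg,g,f,db)$ is a complete shrinking generalized Ricci soliton with
$\lambda=\frac14$. It has nonnegative sectional curvature and positive Ricci
curvature. For $\fg=\mathfrak{su}(2)\cong\R^3$ the sectional curvature is
positive.
\end{thm}

These solitons occur at singularities of flows on closed manifolds.

\begin{thm}
There is a generalized Ricci flow on $G$, defined for $t<0$, with $[H]\neq0$,
nonnegative sectional curvature and positive Ricci curvature, such that as
$t\to0$

1) $|Rm|+|H|^2\leq C|t|^{-1}$.

2) The diameter is at least $C^{-1}|t|^{-1/2}$.

3) The parabolic rescalings at the identity converge smoothly to the soliton
of Theorem 3.

For $G=SU(2)$ the sectional curvature is positive for all $t$.
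\end{thm}

\begin{remark}
The tensors in Theorems 3 and 4 are known in physics. The pair $(g,b)$ of
Theorem 3 is the non-abelian dual of the principal chiral model, whose one
loop renormalization goes back to \cite{FJ,FT}. The family in Theorem 4 and
its limit were introduced by Sfetsos \cite{S}, and its evolution was computed
in \cite{ISS}. We verify the equations again, by the method of \v{S}evera and
Valach \cite{SV}. What we add is the geometry. These metrics are Cheeger
deformations \cite{C}, which makes them counterexamples to compactness, and
the singularity is of Type I. Shrinking solitons with $H\neq0$ have been
found on $S^2\times\R$ by Li and Ye \cite{LY} and on compact homogeneous
spaces in \cite{D}.
\end{remark}

\section{Proofs of Theorems 1 and 2}

We first remove the map from the problem. The device is a weighted form of
the fact that the identity $(M,g)\to(M,Rc)$ is harmonic when $Rc>0$, which
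was used by DeTurck and Koiso \cite{DK}.

\begin{lemma}
Suppose that $\sigma=Rc_f-\lambda g$ is positive definite and that
$\triangle_ff+2\lambda f$ is constant. Then the identity map
$(M,g)\to(M,\sigma)$ makes $(M,g,f)$ a shrinking Ricci-harmonic soliton, and
$Sc=\lambda g-\nabla^2f$.
\end{lemma}

\begin{proof}
The tension field of the identity is the trace of the difference of the two
Levi-Civita connections, so $\sigma(\tau,\cdot)=\dv\sigma-\frac12d\tr\sigma$.
Using $\dv Rc=\frac12dR$ and $\dv\nabla^2f=d\triangle f+Rc(\nabla f,\cdot)$
we get
\[
\sigma(\tau-\nabla f,\cdot)
=\tfrac12d\triangle f-\nabla^2f(\nabla f,\cdot)+\lambda\,df
=\tfrac12d(\triangle_ff+2\lambda f)=0.
\]
The other statements hold by the definition of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We take $\lambda=\frac12$ and put
\[
\beta=n-\tfrac12,\qquad p=\beta(\beta-1),\qquad a=\frac1{4p}.
\]
Let $r=|x|$, $z=r^2$ and $w=z+\beta$. Define $f=az$ and
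\[
g=\frac{4aw}{1+z}\,dr^2+\rho^2g_{S^{n-1}},\qquad
\rho^2=\frac{4a\beta z}{1+z}\left(\frac{w}{\beta(1+z)}\right)^{\frac1{n-1}}.
\]
The coefficient of $dr^2$ and the quotient $\rho^2/z$ are smooth functions of
$z$, both equal to $4a\beta$ at $z=0$. Hence $g$ is smooth on $\R^n$. It is
complete because the coefficient of $dr^2$ is at least $4a$. Since
$w\leq\beta(1+z)$ we have
\begin{equation}\label{rho}
\rho^2\leq\frac{4a\beta z}{1+z}=\frac{z}{(\beta-1)(1+z)}.
\end{equation}

We compute
\[
|\nabla f|^2=\frac{az(1+z)}{w}=a(z+1-\beta)+\frac1{4w}.
\]
The radial and spherical eigenvalues of $\nabla^2f$ are
\begin{align*}
\mu_1&=\frac1{2a}\partial_z|\nabla f|^2=\frac12-\frac p{2w^2},\\
\mu_2&=\frac{|\nabla f|^2}{a}\partial_z\log\rho
=\frac1{2w}\left(1-\frac{(\beta-1)z}{(n-1)w}\right)
=\frac1{n-1}\left(\frac1{4w}+\frac p{2w^2}\right).
\end{align*}
Therefore
\begin{equation}\label{mu}
0<\mu_2\leq\frac1{2w}\leq\frac1{2\beta}\leq\mu_1<\frac12,
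\end{equation}
so that $0<\nabla^2f<\frac12g$. Moreover $\triangle f=\frac12+\frac1{4w}$,
and hence
\[
\triangle_ff+f=\tfrac12+a(\beta-1).
\]

Now we estimate the curvature. A prime denotes the derivative in radial
arclength. Then $\rho'/\rho=\mu_2/f'$ and $z'=f'/a$, so the radial sectional
curvature is
\[
K_1=-\frac{\rho''}{\rho}
=-\frac1a\partial_z\mu_2+\frac{\mu_2(\mu_1-\mu_2)}{|\nabla f|^2}
\geq\frac{p}{(n-1)w^2}.
\]
From (\ref{rho}) and (\ref{mu}) we get
\[
(\rho')^2=\frac{\rho^2\mu_2^2}{|\nabla f|^2}\leq\frac{\beta}{w(1+z)^2}
\leq\frac1{1+z}.
\]
So the spherical sectional curvature satisfies
\[
K_2=\frac{1-(\rho')^2}{\rho^2}\geq\beta-1\geq\frac32.
\]
These bounds extend to the origin by continuity, and $g$ has positive
sectional curvature. The eigenvalues of $\sigma=Rc_f-\frac12g$ are
\begin{align*}
\sigma_1&=(n-1)K_1+\mu_1-\tfrac12\geq\frac p{2w^2},\\
\sigma_2&=K_1+(n-2)K_2+\mu_2-\tfrac12\geq1.
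\end{align*}
Lemma 1 now gives a soliton with target $(\R^n,\sigma)$, and $Sc>0$ by
(\ref{mu}).

It remains to close up the target. In the coordinate $y=1/r$,
\[
\sigma=\frac{4aw}{1+z}\,z^2\sigma_1\,dy^2+\rho^2\sigma_2\,g_{S^{n-1}}.
\]
The function $z^2\sigma_1$ is rational in $z$. It is bounded at infinity by
the formula for $K_1$, and its limit is at least $p/2$. The functions
$\rho^2$ and $\sigma_2$ are smooth and positive in $1/z$ near $1/z=0$. So
both coefficients of $\sigma$ are smooth positive functions of $y^2$ near
$y=0$. Doubling across $y=0$ gives a smooth metric $h$ on $S^n$ which
contains $(\R^n,\sigma)$ as an open hemisphere. We take $\phi$ to be the
inclusion.
\end{proof}

For Theorem 2 we insert slightly conical points into a two dimensional
quotient of this example. We use the following standard formulas. Consider a
warped product $g_0+\varrho^2g_{S^2}$, with $\varrho$ and $f$ functions on
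the base. Then $Rc_f$ is block diagonal. Its block on the base and its
eigenvalue on the fiber are, respectively,
\begin{equation}\label{warp}
Rc(g_0)-2\varrho^{-1}\nabla^2\varrho+\nabla^2f
\qquad\text{and}\qquad
\varrho^{-2}-\triangle_f\log\varrho,
\end{equation}
where $\triangle_f$ is the operator of the total space.

\begin{proof}[Proof of Theorem 2]
Let $(\R^4,g,f)$ be the example above. Subtract a constant from $f$ so that
$\triangle_ff=-f$. Let $SO(3)$ act with a fixed axis. Away from the axis
$g=g_\Sigma+\varrho^2g_{S^2}$, where $\Sigma$ is an open half plane, and
$\varrho\leq\rho<1$ by (\ref{rho}). For a function $\psi$ on $\Sigma$ put
\[
g_\psi=e^{2\psi}g_\Sigma+\varrho^2g_{S^2},\qquad
\sigma_\psi=Rc_f(g_\psi)-\tfrac12g_\psi.
\]
In what follows $\triangle_f$ refers to $g$. Since $\Sigma$ is a surface, the
$f$-Laplacian of $g_\psi$ acts on functions on $\Sigma$ as
$e^{-2\psi}\triangle_f$.

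Suppose $F$ is a function on $\Sigma$ with
\begin{equation}\label{eigen}
\triangle_fF=-e^{2\psi}F.
\end{equation}
Give $\R^4\times S^2$ the metric $\hat g=g_\psi+e^{F-f}g_{S^2}$ and the
potential $F$. Its measure is the product of $e^{-f}dv_{g_\psi}$ and the area
form of $S^2$. Thus $\hat\triangle_FF=-F$. By (\ref{warp}) the tensor
$\hat\sigma=Rc_F(\hat g)-\frac12\hat g$ has block on $\R^4$ and eigenvalue on
the new sphere given by
\begin{equation}\label{hat}
\sigma_\psi-\tfrac12d(F-f)\otimes d(F-f)
\qquad\text{and}\qquad
e^{f-F}-\tfrac12+\tfrac12(F-e^{-2\psi}f).
\end{equation}
For $\psi=0$ and $F=f$ both are positive. We will change $(\psi,F)$ inside a
small disc $D\subset\Sigma$ on which $f\geq1$. The change will keep
(\ref{eigen}) and $\hat\sigma>0$, and it will make $|\nabla F|_{\hat g}$ as
small as we like at the center.

Let $D=\{|\zeta|\leq3r_0\}$ in an isothermal coordinate, with $r_0<\frac16$
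so small that the Dirichlet problem for $\triangle_f+1$ on $D$ is uniquely
solvable. For $\delta,\epsilon\in(0,\frac12)$ put
\[
\ell=(|\zeta|^2+\epsilon^2)^{1/2},\qquad
\psi_0=-\delta^2\log\ell+\delta(1-\ell)\geq0.
\]
Constants below depend on $D$ but not on $\delta$ or $\epsilon$. In the flat
metric $\triangle\log\ell\geq0$ and $\triangle\ell\geq1/\ell$. Also
$\ell^{-2\delta^2}\leq1+2\delta^2/\ell$. Hence
\[
-\triangle_\Sigma\psi_0\geq\frac{\delta}{C\ell},\qquad
|\nabla\psi_0|+(e^{2\psi_0}-1)\leq C\Big(\delta+\frac{\delta^2}{\ell}\Big).
\]
By (\ref{warp}) and the formulas for a conformal change, on $T\Sigma$ we have
\[
\sigma_{\psi_0}\geq\sigma-\Big(\triangle_\Sigma\psi_0+C|\nabla\psi_0|
+\tfrac12(e^{2\psi_0}-1)\Big)g_\Sigma\geq\sigma-C\delta g_\Sigma
\]
when $\delta$ is small. On the $SO(3)$ orbits the eigenvalue of
$\sigma_{\psi_0}$ is
\[
e^{-2\psi_0}\sigma_2+(1-e^{-2\psi_0})(\varrho^{-2}-\tfrac12)>0.
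\]

As $\delta\to0$, the function $e^{2\psi_0}-1$ tends to zero in $L^3(D)$, and
smoothly away from the center, uniformly in $\epsilon$. So for small $\delta$
we can solve
\[
(\triangle_f+e^{2\psi_0})\omega=(1-e^{2\psi_0})f,\qquad
\omega|_{\partial D}=0.
\]
The solution is smooth. It tends to zero in $W^{2,3}(D)\subset C^1(D)$, and
smoothly away from the center, again uniformly in $\epsilon$. Let $\chi$ be a
cutoff equal to $1$ near $\{|\zeta|\leq r_0\}$ and supported in
$\{|\zeta|<2r_0\}$. Put $F=f+\chi\omega$, and now \emph{define} $\psi$ by
$e^{2\psi}=-\triangle_fF/F$. Then (\ref{eigen}) holds, and $\psi=0$ off the
support of $\chi$.

On $\{|\zeta|\geq r_0\}$ the pair $(\psi,F)$ is smoothly close to $(0,f)$, so
$\hat\sigma>0$ there. On $\{|\zeta|\leq r_0\}$ we have $\psi=\psi_0$. There
the first tensor in (\ref{hat}) is positive by the estimates above. The
second quantity is at least $e^{-\omega}-\frac12+\frac12\omega>0$, since
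$\psi_0\geq0$ and $f>0$. Fix $\delta$ so that all this holds, and so that
$\psi\geq-1$ and $|F-f|\leq1$. At the center
$|\nabla F|^2_{\hat g}\leq C\epsilon^{2\delta^2}$, which tends to zero with
$\epsilon$.

Carry this out in a sequence of disjoint discs that go to infinity in $\R^4$.
Let $x_k$ lie over the center of the $k$th disc, and arrange that
$|\nabla F|_{\hat g}(x_k)\leq1/k$. The resulting metric is smooth. It is
complete because $\psi\geq-1$ and $|F-f|\leq1$. By Lemma 1 it is a shrinking
Ricci-harmonic soliton with potential $F$, and
\[
S=3-\hat\triangle F=3+F-|\nabla F|^2_{\hat g}.
\]
Since $F(x_k)\to\infty$, the theorem follows.
\end{proof}

\section{Proofs of Theorems 3 and 4}

We recall some notation; see \cite{GS}. The connections $\nabla^\pm$ are
defined by
\[
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).
\]
Let $Rc^+(X,Y)$ be the trace of $Z\mapsto R^+(Z,X)Y$. For a function
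$\varphi$ put
$\mathcal R_\varphi(X,Y)=Rc^+(X,Y)+(\nabla^+_Xd\varphi)(Y)$. Its symmetric
and skew parts are given by
\begin{equation}\label{R}
\mathcal R_\varphi=\big(Rc_\varphi-\tfrac14H^2\big)
-\tfrac12\big(d^*H+i_{\nabla\varphi}H\big).
\end{equation}
Sections of $TM\oplus T^*M$ have the bracket
\[
[X+\alpha,Y+\theta]_H=[X,Y]+\mathcal L_X\theta-i_Yd\alpha+H(X,Y,\cdot).
\]
Suppose $H=H_0+db$, and put $B=g+b$. For a vector field $X$ let
\[
X^+=X+B(X,\cdot),\qquad X^-=X-B(\cdot,X).
\]
Then we have Hitchin's formula \cite{H}
\begin{equation}\label{hitchin}
[X^-,Y^+]_{H_0}=(\nabla^+_XY)^+-(\nabla^-_YX)^-.
\end{equation}
Indeed, when $b=0$ both sides have vector part $[X,Y]$ and form part
$g(\nabla_XY+\nabla_YX,\cdot)+H(X,Y,\cdot)$. The general case follows because
the map $X+\alpha\mapsto X+\alpha+i_Xb$ carries $[\cdot,\cdot]_H$ to
$[\cdot,\cdot]_{H_0}$.

Both theorems rest on the next lemma, a special case of the computation in
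\cite{SV}.

\begin{lemma}
Let $\xi\mapsto u_\xi$ and $\xi\mapsto v_\xi$ be linear maps from $\fg$ to
vector fields on $M$, each an isomorphism onto the tangent space at every
point. Suppose that the $u_\xi$ preserve the measure $e^{-\varphi}dv_g$, and
that for some constant $c$
\[
[v_\xi^-,u_\eta^+]_{H_0}=c\,\big(u^+_{[\xi,\eta]}+v^-_{[\xi,\eta]}\big).
\]
Then $\mathcal R_\varphi(v_\xi,u_\eta)=c^2\langle\xi,\eta\rangle$.
\end{lemma}

\begin{proof}
By (\ref{hitchin}),
\begin{equation}\label{conn}
\nabla^+_{v_\xi}u_\eta=c\,u_{[\xi,\eta]},\qquad
\nabla^-_{u_\eta}v_\xi=c\,v_{[\eta,\xi]}.
\end{equation}
For any vector fields we have $\nabla^+_XZ-[X,Z]=\nabla^-_ZX$, and the trace
of $\nabla^+Y$ is $\dv Y$. Tracing the definition of $R^+(Z,X)Y$ therefore
gives
\[
Rc^+(X,Y)=\dv(\nabla^+_XY)-X(\dv Y)
-\tr\big(Z\mapsto\nabla^+_{\nabla^-_ZX}Y\big).
\]
Take $X=v_\xi$ and $Y=u_\eta$. Since $\dv u_\zeta=u_\zeta(\varphi)$ for all
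$\zeta$, the first two terms add up to $-(\nabla^+_Xd\varphi)(Y)$. The map in
the last term sends $u_\zeta$ to $c^2u_{[[\zeta,\xi],\eta]}$. Its trace is
$c^2\tr(\ad_\eta\ad_\xi)=-c^2\langle\xi,\eta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $H_0=0$ and $E=(1+\ad_x)^{-1}$. The symmetric part of $E$ is
$(1-\ad_x^2)^{-1}$. So Lebesgue measure equals $e^{-\varphi}dv_g$ with
$\varphi=-\log\det(1+\ad_x)$. This measure is preserved by
\[
u_\xi=[x,\xi]+\xi,\qquad v_\xi=[x,\xi]-\xi.
\]
With $\theta_\xi=d\langle x,\xi\rangle$ we have $u_\xi^+=u_\xi+\theta_\xi$
and $v_\xi^-=v_\xi+\theta_\xi$. Now $[v_\xi,u_\eta]=[x,[\xi,\eta]]$ and
$\mathcal L_{v_\xi}\theta_\eta=\theta_{[\xi,\eta]}$. Hence Lemma 2 applies
with $c=\frac12$, and it gives
\[
\mathcal R_\varphi(X,Y)=-\tfrac14\langle E^2Y,X\rangle.
\]

Let $Z=x$ be the Euler field. The tensor $\mathcal L_ZB$ is represented by
$2E-E\ad_xE=E+E^2$. Thus
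\[
\mathcal R_\varphi(X,Y)+\tfrac14(\mathcal L_ZB)(Y,X)=\tfrac14B(Y,X).
\]
Since $\ad_xx=0$ we have $i_Zb=0$ and $Z=2\nabla(f-\varphi)$. By (\ref{R})
the symmetric and skew parts of the last equation read
\[
Rc_f-\tfrac14H^2=\tfrac14g,\qquad d^*H+i_{\nabla f}H=\tfrac12b.
\]
These imply the soliton equations.

Give $G\times\fg$ the product of the bi-invariant and Euclidean metrics, and
let $\pi(q,x)=\Ad_qx$. This is the quotient map of a free isometric action.
At $(e,x)$ we have $d\pi(\zeta,\eta)=\eta-\ad_x\zeta$, so
$d\pi\,d\pi^T=1-\ad_x^2$. Hence $\pi$ is a Riemannian submersion onto
$(\fg,g)$, with horizontal vectors $([x,\eta],\eta)$. It follows that $g$ is
complete. By O'Neill's formula its sectional curvature is nonnegative.

To prove $Rc>0$ at $x$, let $X\neq0$ have horizontal lift $(\zeta,\eta)$ with
$\zeta=[x,\eta]$. Suppose first that $\zeta\neq0$. Then
$\zeta'=[x,\zeta]\neq0$, because $\ad_x$ is skew. The vector $(\zeta',\zeta)$
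is horizontal, and $\langle[\zeta,\zeta'],x\rangle=|\zeta'|^2>0$. So the two
horizontal vectors span a plane of positive curvature, and $Rc(X,X)>0$.

Suppose now that $\zeta=0$. Then $x$ and $X=\eta$ lie in a common maximal
abelian subalgebra, and $x+s\eta$ is the image of a horizontal geodesic.
Choose a root $\alpha$ with $\alpha(\eta)\neq0$, and a unit vector $\xi$ in
its real root plane. Along this geodesic the Killing field $y\mapsto[y,\xi]$
is a normal Jacobi field $J$, of length
\[
|J|=\frac{|m|}{\sqrt{1+m^2}},\qquad m=\alpha(x+s\eta).
\]
Where $m\neq0$, the Jacobi equation and the nonnegativity of the sectional
curvature give
\[
Rc(\eta,\eta)\geq-\frac{\partial_s^2|J|}{|J|}
=\frac{3\alpha(\eta)^2}{(1+m^2)^2}.
\]
By continuity this lower bound holds for all $s$. Thus $Rc>0$.

For $\mathfrak{su}(2)$ write $|x|^2=2r^2$. Then
\[
g=2\Big(dr^2+\frac{r^2}{1+r^2}\,g_{S^2}\Big),\qquad
f=\frac{r^2}{2}-\log(1+r^2).
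\]
The radial and spherical sectional curvatures are
\[
\frac{3}{2(1+r^2)^2}\qquad\text{and}\qquad\frac{3+3r^2+r^4}{2(1+r^2)^2},
\]
and both are positive.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $g_0$ be the bi-invariant metric. Let $\xi^L$ and $\xi^R$ be the left and
right invariant vector fields, and let $H_0$ be the bi-invariant form with
$H_0(\xi^L,\eta^L,\zeta^L)=-\langle[\xi,\eta],\zeta\rangle$. It is harmonic,
so $[H_0]\neq0$. Put
\[
L_\xi=\xi^L+g_0(\xi^L,\cdot),\qquad R_\xi=-\xi^R+g_0(\xi^R,\cdot).
\]
The Maurer-Cartan equations give
\[
[L_\xi,L_\eta]_{H_0}=L_{[\xi,\eta]},\quad
[R_\xi,R_\eta]_{H_0}=R_{[\xi,\eta]},\quad
[L_\xi,R_\eta]_{H_0}=[R_\xi,L_\eta]_{H_0}=0.
\]
Trivialize $TG$ by left translation, so that $\xi^R=A\xi$ at the point $q$,
where $A=\Ad_{q^{-1}}$. For $0<\kappa<1$ define $B=g+b$ and $H=H_0+db$ by
\[
B(X,Y)=\langle EX,Y\rangle,\qquad E=(1+\kappa A)(1-\kappa A)^{-1}.
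\]
Let $u_\xi=(1-\kappa A)\xi$ and $v_\xi=(\kappa-A)\xi$. Then
$u^+=L+\kappa R$ and $v^-=R+\kappa L$, and
\[
g(u_\xi,u_\eta)=g(v_\xi,v_\eta)=(1-\kappa^2)\langle\xi,\eta\rangle.
\]
Define $\varphi$ by $dv_{g_0}=e^{-\varphi}dv_g$. Lemma 2 applies with
$c=\kappa/(1+\kappa)$. On the other hand
$\partial_\kappa E=2A(1-\kappa A)^{-2}$, so
$(\partial_\kappa B)(u_\eta,v_\xi)=-2\langle\xi,\eta\rangle$. Therefore
$\partial_tB(Y,X)=-2\mathcal R_\varphi(X,Y)$ provided that $\dot\kappa=c^2$.
We solve this by
\[
t=\kappa-\kappa^{-1}+2\log\kappa\in(-\infty,0),
\]
and then $1-\kappa=|t|/4+O(t^2)$ as $t\to0$. By (\ref{R}),
\[
\partial_tg=-2Rc+\tfrac12H^2-\mathcal L_{\nabla\varphi}g,\qquad
\partial_tH=-dd^*H-\mathcal L_{\nabla\varphi}H.
\]
Pulling back by the flow of $\nabla\varphi$ gives a generalized Ricci flow.
The field $\nabla\varphi$ is invariant under conjugation, so it vanishes at
$e$.

The symmetric part of $E$ is
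\[
\frac{1+\kappa}{1-\kappa}
\left(1+\frac{\kappa}{(1-\kappa)^2}(1-A)(1-A)^T\right)^{-1}.
\]
Hence $(q',q)\mapsto q'q\,q'^{-1}$ is a Riemannian submersion
\[
\Big(G\times G,\ \frac{(1-\kappa)^2}{\kappa}g_0+g_0\Big)\longrightarrow
\Big(G,\ \frac{1-\kappa}{1+\kappa}\,g\Big).
\]
Its horizontal spaces project isomorphically to the tangent spaces of the
second factor. By O'Neill's formula every plane has nonnegative curvature,
and the curvature is positive if the corresponding plane of $(G,g_0)$ has
positive curvature. This gives all the claims on the sign of the curvature.
The fiber over $e$ is $G\times\{e\}$, so
\[
d_g(e,q)=\Big(\frac{1+\kappa}{1-\kappa}\Big)^{1/2}d_{g_0}(e,q).
\]
This proves (2).

For (1), the brackets of $L$ and $R$ give
\[
[u_\xi,u_\eta]=(1+\kappa c)\,u_{[\xi,\eta]}-c\,v_{[\xi,\eta]},
\]
and the same holds with $u$ and $v$ exchanged. In the metric
$g/(1-\kappa^2)$ an orthonormal basis of $\fg$ gives two orthonormal frames
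$u$ and $v$, related by an orthogonal matrix $O$. By the Koszul formula, the
Levi-Civita connection in either frame is given by polynomials in the entries
of $O$, with coefficients bounded independently of $\kappa$. The same is then
true of the derivatives of $O$, hence of the curvature. By (\ref{conn}) it is
also true of $\nabla^+-\nabla$. Scaling back gives
$|Rm|+|H|^2\leq C/(1-\kappa^2)$, which is (1).

For (3), let $\Phi_\epsilon(x)=\exp(\epsilon x)$ and $t=2\epsilon s$. Then
$1-\kappa A=\epsilon(|s|/2+\ad_x)+O(\epsilon^2)$. So as $\epsilon\to0$,
\[
\frac1{2\epsilon}\Phi_\epsilon^*B\longrightarrow
\Big\langle\big(|s|/2+\ad_x\big)^{-1}\cdot\,,\cdot\Big\rangle,\qquad
\frac1{2\epsilon}\Phi_\epsilon^*H_0\longrightarrow0,
\]
smoothly on compact subsets of $\fg\times(-\infty,0)$. The limit is the
tensor $g+b$ of Theorem 3, multiplied by $|s|/2$ and pulled back by
$x\mapsto2x/|s|$. The rescaled fields $\nabla\varphi$ converge as well, to
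the corresponding field on $\fg$, which is bounded and hence complete. After
pulling back by their flows, the rescaled solutions converge to the
self-similar flow of that soliton.
\end{proof}

\end{document}
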